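# The Bayesian smoothness theorem, one type profile at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Syrgkanis (2012) proved that if types are independent and every complete-information instance of a Bayesian game is $(\lambda,\mu)$-smooth, then the Bayes–Nash price of anarchy is at most $(1+\mu)/\lambda$. We give a proof whose whole calculation is a chain of two inequalities. It needs no sampling of opponents' types, no exchange of type variables and no auxiliary lemma. It also proves more: the bound holds for the sum of interim utilities at every single type profile. Two examples show that the theorem extends neither to negative $\mu$ nor to cost minimization.

## 1. The theorem

There are $n$ players. Player $i$ has an action set $A_i$ and a private type in $T_i$. Types are drawn independently from distributions $D_i$, and $D=\prod_i D_i$. At the action profile $a$, a player of type $t_i$ has utility $u_i^{t_i}(a)$, which may have either sign. Put

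$$SW^t(a)=\sum_i u_i^{t_i}(a),\qquad \mathrm{Opt}(t)=\sup_a SW^t(a).$$

Let $\lambda>0$ and $\mu\ge 0$. The game is **$(\lambda,\mu)$-smooth** if, for every type profile $t$ and all action profiles $a,b$,

$$\sum_i u_i^{t_i}(b_i,a_{-i})\ \ge\ \lambda\, SW^t(b)-\mu\, SW^t(a).\tag{1}$$

A strategy assigns to each type an action or a distribution over actions, and players randomize independently. Given a strategy profile, the **interim utility** $U_i(t_i)$ is the expected utility of player $i$ when her type is $t_i$. The expected welfare is

$$W=\sum_i\mathbb E_{t_i\sim D_i}U_i(t_i).$$

The profile is a **Bayes–Nash equilibrium** if no type $t_i$ can obtain more than $U_i(t_i)$ in expectation by changing her action. As in [1], all expectations that appear are assumed to exist and be finite.

**Theorem.** *In every pure or mixed Bayes–Nash equilibrium of a $(\lambda,\mu)$-smooth game,*

$$\sum_i U_i(t_i)\ \ge\ \frac{\lambda}{1+\mu}\,\mathrm{Opt}(t)\qquad\text{for every type profile }t.\tag{2}$$

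*In particular, $W\ge\frac{\lambda}{1+\mu}\,\mathbb E_{t\sim D}\mathrm{Opt}(t)$. That is, the Bayes–Nash price of anarchy is at most $(1+\mu)/\lambda$.*

The bound on $W$ is the Main Theorem (Theorem 2) of Syrgkanis [1]. Inequality (2) strengthens it.

## 2. The proof

Let $\mathbf a$ be the random action profile played in the equilibrium when types are drawn from $D$. Since types are independent, $\mathbf a_1,\dots,\mathbf a_n$ are independent, and every type of player $i$ faces opponents' actions distributed as $\mathbf a_{-i}$. The equilibrium condition therefore says that

$$\mathbb E\,u_i^{t_i}(x,\mathbf a_{-i})\ \le\ U_i(t_i)\tag{3}$$

for every type $t_i$ and action $x\in A_i$. By averaging, (3) also holds for a random action $x$ independent of $\mathbf a_{-i}$, such as $x=\mathbf a_i$.

Fix any type profile $t$ and action profile $b$. These are constants, and we do not condition $\mathbf a$ on them. Take the expectation of (1) at $a=\mathbf a$, and apply (3) to every term:

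$$\lambda\,SW^t(b)\ \le\ \sum_i\Big(\mathbb E\,u_i^{t_i}(b_i,\mathbf a_{-i})+\mu\,\mathbb E\,u_i^{t_i}(\mathbf a_i,\mathbf a_{-i})\Big)\ \le\ (1+\mu)\sum_iU_i(t_i).$$

The supremum over $b$ gives (2). Averaging (2) over $t\sim D$ gives the bound on $W$. ∎

## 3. Previous proofs and what is new

### Previous proofs

Smoothness and the complete-information bound are due to Roughgarden [2]. The obstacle in the Bayesian case is that player $i$'s part $b_i^*(t)$ of an optimal profile depends on types she does not know. Writing $s$ for the equilibrium, the proof in [1] has four steps.

1. Introduce a second type profile $w\sim D$, and let player $i$ deviate to $b_i^*(t_i,w_{-i})$.
2. For each player, exchange $t_i$ and $w_i$ inside the expectation, so that all deviations refer to the same optimum $b^*(w)$.
3. Apply smoothness. This leaves the mismatched term $\mathbb E_{t,w}SW^w(s(t))$.
4. Prove separately that this term is at most $W$. This uses a "bluffing" deviation, in which one type imitates another, and a second exchange of variables.

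Roughgarden [3] independently proved an extension theorem by the same sampling device. He needs no step 4 because he assumes a different smoothness inequality, which mixes two type profiles. Lucier and Paes Leme [4] need no sampling, but they require each deviation to depend only on the player's own type.

Syrgkanis and Tardos [5, Theorems 4.3 and B.5] allow a deviation to depend on the player's own action, in mechanisms and in games. Their method combines sampling and bluffing. Sampling also underlies the extensions to learning outcomes by Hartline, Syrgkanis and Tardos [6] and by Fujii [7]; see also the survey [8]. Nguyen Kim Thang [9] reproves the auction version through the dual of a configuration linear program, with three families of dual variables.

The simplest earlier proof I know under hypothesis (1) is the four-step proof above.

### What is new

The new point is that the bound holds *before* averaging over types, and is easier to prove in that form.

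* **Steps 1 and 2 disappear.** The equilibrium condition covers every fixed action, so it covers $b_i$ whether or not player $i$ could identify it. No deviation strategy is constructed. Optimal profiles need not be selected measurably, or even exist.
* **Step 4 needs no separate argument.** Both terms in the smoothness inequality are payoffs of type $t_i$ against $\mathbf a_{-i}$, so (3) bounds both. We never compare the welfare of two different type profiles.
* **The conclusion is stronger.** I have not found (2) stated for general smooth games. Section 4 gives an example where it says more than the averaged bound.

The proof also explains the theorem. In a smooth complete-information game, the best-response values against *any* product distribution sum to at least $\frac{\lambda}{1+\mu}\mathrm{Opt}$, whether or not that distribution is an equilibrium. With independent types, interim utilities are exactly such best-response values.

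### Credit for the ingredients

The choice $x=\mathbf a_i$ is the bluffing deviation of [1], written without reference to types. Averaging our chain over $t$, with $b=b^*(t)$, recovers the estimates of [1]. Arguing with interim utilities at a fixed valuation profile has precedents in analyses of auctions, notably by Christodoulou, Kovács and Schapira [10] and by Hartline, Hoy and Taggart [11]. Scaled interim utilities also appear among the dual variables of [9].

The remaining sections are not needed for the proof.

## 4. Variants and a consequence

**Relaxed smoothness.** Fix a set $K$ of players. Suppose that for every $t$ there are possibly randomized maps $\varphi_i^t:A_i\to A_i$ such that, for all $a$,

$$\sum_i \mathbb E\,u_i^{t_i}\big(\varphi_i^t(a_i),a_{-i}\big)\ \ge\ \lambda\,\mathrm{Opt}(t)-\mu\sum_{i\in K}u_i^{t_i}(a).\tag{4}$$

With fresh randomness, $x=\varphi_i^t(\mathbf a_i)$ is independent of $\mathbf a_{-i}$. Taking the expectation of (4) at $a=\mathbf a$ and applying (3) gives

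$$\lambda\,\mathrm{Opt}(t)\le\sum_iU_i(t_i)+\mu\sum_{i\in K}U_i(t_i).$$

Averaging gives the same bound on $W$, provided that players outside $K$ have nonnegative expected equilibrium utility. Constant maps $\varphi_i^t$ give both relaxations of the Main Theorem stated in [1, Definitions 3 and 4].

**Smooth mechanisms.** The definition in [5] is (4) with the last sum replaced by the total payment at $a$, and with $\mathrm{Opt}(t)$ the optimal total value of an allocation. Let $R\ge0$ be the expected equilibrium revenue. The same step gives

$$\lambda\,\mathrm{Opt}(t)\le\sum_iU_i(t_i)+\mu R.\tag{5}$$

Here expected welfare is $\sum_i\mathbb E\,U_i(t_i)+R$, and $U_i\ge0$ because players may withdraw. Averaging (5) therefore gives the guarantee $\lambda/\max\{1,\mu\}$ of [5, Theorem 4.3].

**A stronger benchmark.** The left side of (2) has expectation $W$ under any joint distribution with marginals $D_1,\dots,D_n$. This proves the following.

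**Corollary.** *In a $(\lambda,\mu)$-smooth game, every equilibrium for the independent prior $D$ satisfies*

$$W\ \ge\ \frac{\lambda}{1+\mu}\,\mathbb E_{t\sim\pi}\mathrm{Opt}(t)$$

*for every joint distribution $\pi$ with marginals $D_1,\dots,D_n$.*

The same reasoning applies to (5). For example, the single-item first-price auction is a $(1-1/e,1)$-smooth mechanism [5]. Let each of $n$ bidders independently have value $1$ with probability $1/n$, and value $0$ otherwise. The expected optimum is $1-(1-1/n)^n$, which tends to $1-1/e$. The averaged theorem guarantees about $63\%$ of this.

Now let $\pi$ give value $1$ to exactly one uniformly random bidder. Averaging (5) over $\pi$ shows that equilibrium welfare is at least $1-1/e$, which is asymptotically the entire optimum.

## 5. No generality has been lost

Two points about the scope of [1] need checking. First, it does not state the sign of $\mu$, although its proof uses $\mu\ge0$. Second, it remarks without proof that all its results also hold for cost minimization. The Main Theorem fails both for negative $\mu$ and for costs.

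In both examples, player 1 has a uniformly random type $t\in\{0,1\}$ and player 2 has a single type. Brackets denote indicators.

### Negative $\mu$

Let $A_1=\{0,1\}$ and $A_2=\{0,1,\text{pass}\}$, and set

$$u_1^t(a)=30+6[a_1=t]+18[a_1=a_2=t],\qquad u_2(a)=2[a_2=a_1]+[a_2=\text{pass}].$$

The profile $o=(t,t)$ has welfare $56$. Every other profile has welfare at most $37$, and at most $32$ if its first action is not $t$.

We check (1) for $\lambda=\frac12$ and $\mu=-\frac14$. Its left side is $L=u_1^t(b_1,a_2)+u_2(a_1,b_2)\ge30$, and its right side is $Q=\frac12SW^t(b)+\frac14SW^t(a)$.

| Case | Lower bound on $L$ | Upper bound on $Q$ |
|---|---|---|
| $a\ne o,\ b\ne o$ | $30$ | $27.75$ |
| $a=o,\ b_1=t$ | $54$ | $42$ |
| $a=o,\ b_1\ne t$ | $30$ | $30$ |
| $b=o,\ a\ne o,\ a_1=t$ | $38$ | $37.25$ |
| $b=o,\ a_1\ne t$ | $36$ | $36$ |

So (1) holds. It is an equilibrium for player 1 to play $t$ and player 2 to pass: playing $t$ is dominant, and every action gives player 2 expected utility $1$. The welfare of this equilibrium is $37$, which is less than $\frac{\lambda}{1+\mu}\cdot56=37\frac13$.

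### Cost minimization

Write $C^t$ for the sum of the players' costs. The cost version of (1) is

$$\sum_i c_i^{t_i}(b_i,a_{-i})\le\lambda\, C^t(b)+\mu\, C^t(a),\qquad 0\le\mu<1,$$

and the corresponding price of anarchy bound would be $\lambda/(1-\mu)$.

Let $A_1=A_2=\{0,1\}$, $M>1$ and $\delta>0$, and set

$$c_1^t(a)=M[a_1\ne t],\qquad c_2(a)=\delta+[a_2\ne a_1].$$

Since $[b_2\ne a_1]\le[b_2\ne b_1]+[b_1\ne t]+[a_1\ne t]$, we have

$$c_1^t(b_1,a_2)+c_2(a_1,b_2)\ \le\ C^t(b)+[b_1\ne t]+[a_1\ne t]\ \le\ \Big(1+\frac1M\Big)C^t(b)+\frac1M\,C^t(a).$$

Thus the game is $(1+1/M,\,1/M)$-smooth, and its optimal cost is $\delta$ for both types.

In every equilibrium player 1 plays $t$, so player 2 mismatches with probability $\frac12$. The price of anarchy is $1+\frac1{2\delta}$, which is unbounded as $\delta\to0$. Hence the Main Theorem has no direct cost analogue. This does not affect the congestion-game results of [1], which use the stronger hypothesis of universal smoothness.
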